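# A short proof that Feigin–Odesskii brackets have no infinitesimal symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua and Polishchuk proved that the Feigin–Odesskii bracket $q_{n,k}$ on $\mathbb P^{n-1}$ has no nonzero Poisson vector fields when $n>k+1$. We give an elementary proof that reduces the theorem to the nonvanishing of one entry of the bivector at one point. Independently, we give a proof of their bosonization theorem that needs no chain-level computation.

## 1. Introduction

Let $E$ be a complex elliptic curve, and let $\xi$ be a stable bundle on $E$ of rank $k$ and degree $n>0$, with $\gcd(n,k)=1$. The projective space $\mathbb P\operatorname{Ext}^1(\xi,\mathcal O)\cong\mathbb P^{n-1}$ carries the Poisson bracket $q_{n,k}$ of Feigin and Odesskii [FO].

**Theorem A.** *If $n$ does not divide $k+1$, in particular if $n>k+1$, then every global vector field on $\mathbb P^{n-1}$ that preserves $q_{n,k}$ is zero.*

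Some hypothesis is needed, since $q_{n,n-1}=0$ [HP2, §2.2].

**Previous work.** The case $k=1$ with $n$ odd is in Polishchuk [Po, Prop. 15.1] and Pym–Schedler [PS, Thm. 4.6]. Hua and Polishchuk proved the theorem for all $n>k+1$ [HP, Thm. 6.12], and theirs is the only general proof I know of. It has four stages.

1. They construct a "bosonization" map to $\mathbb P^{n-1}$ from a moduli space of chains of stable sheaves, governed by the continued fraction of $n/k$.
2. They identify its image with a fibre of the addition map on a product of symmetric powers of $E$.
3. They show by deformation theory that this image is an irreducible component of the zero locus of the bracket.
4. They compute the vector fields on the image, and use an Atiyah class argument to show that no nonzero vector field on $\mathbb P^{n-1}$ preserves it.

**What is new.** The proof in §§2–3 uses none of these stages. It does not study the zero locus, and it uses no derived geometry, theta functions or Fourier–Mukai transforms.

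Symmetry under the $n$-torsion subgroup $E[n]$ leaves only finitely many candidate vector fields, up to scale. In suitable affine coordinates each of them is
$$\sum_{0\ne j\in\mathbb Z/n}(\eta^j-1)\,u_j\frac{\partial}{\partial u_j},\qquad \eta^n=1,\quad \eta\neq1.$$
A determinant argument on an isogenous curve shows that $\{u_1,u_{-1}\}(0)\ne0$. The field can therefore preserve the bracket only if $\eta+\eta^{-1}=2$, which is impossible.

The ingredients are known. The $E[n]$-symmetry goes back to Feigin and Odesskii. Lemma 2 is the classical decomposition of $\mathfrak{sl}_n$ behind Belavin's elliptic $r$-matrix. Observation (1) below is the idea behind the rank formula in [HP2, §2.1], and the stable extension in Lemma 1 comes from Atiyah [At]. We prove all of these in the form needed.

Theorem A is presented in [HP] as an application of the bosonization theorem [HP, Thm. 1.3]. Although we do not need that theorem, §4 gives a short proof of it too (Theorem B). No result of [HP] is used in either proof.

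## 2. The bracket and its symmetries

We use Riemann–Roch, Serre duality, descent along a free action of a finite group, and two standard facts.

* A nonzero map between stable bundles of the same slope is an isomorphism. In particular, endomorphisms of a stable bundle are scalars.
* A stable bundle of coprime rank and degree on an elliptic curve is determined by its rank and determinant [At, Thm. 7].

Fix a nonzero holomorphic $1$-form on $E$. Put
$$V=\operatorname{Ext}^1(\xi,\mathcal O),\qquad H=H^0(E,\xi),\qquad P=\mathbb P(V).$$
Serre duality gives $H=V^*$, and $\dim H=n$. A nonzero $\phi\in V$ is the class of an extension
$$0\to\mathcal O\xrightarrow{\ \iota\ }W\xrightarrow{\ \rho\ }\xi\to0 .$$
The tangent and cotangent spaces of $P$ at $[\phi]$ are $V/\mathbb C\phi$ and $\phi^\perp\subset H$.

We recall the Feigin–Odesskii bivector $\Pi_\phi:\phi^\perp\to V/\mathbb C\phi$ in its Massey product form [HP2, §2.1]. A section $s\in\phi^\perp$ extends to a map $\tilde s:W\to\xi$ with $\tilde s\iota=s$. Pullback along $\rho$ embeds $V/\mathbb C\phi$ in $\operatorname{Ext}^1(W,\mathcal O)$, and $\Pi_\phi(s)$ is determined by
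$$\rho^*\Pi_\phi(s)=\phi\circ\tilde s .$$
The right side is the obstruction to lifting $\tilde s$ through $\rho$. Hence
$$\Pi_\phi(s)=0\quad\Longrightarrow\quad s=\rho A\iota\ \text{ for some }A\in\operatorname{End}(W).\tag{1}$$

For $a\in E[n]$, the translation $t_a$ preserves the class of the degree $n$ line bundle $\det\xi$. So $t_a^*\xi\cong\xi$. A choice of isomorphism gives an operator $T_a\in GL(H)$, well defined up to a scalar, and
$$T_0\in\mathbb C^\times\cdot\mathrm{id},\qquad T_aT_c\in\mathbb C^\times\, T_{a+c}.$$
Thus $E[n]$ acts on $P$. This action preserves $\Pi$, because the definition of $\Pi$ is natural and translations preserve the $1$-form.

This invariance and (1) are the only properties of the bracket that we use.

## 3. Proof of Theorem A

Assume $n\nmid k+1$, and put $\zeta=e^{2\pi i/n}$.

**Lemma 1.** *Let $b\in E$ have order exactly $n$.*

*(a) After rescaling $T_b$, there is a basis $(x_j)_{j\in\mathbb Z/n}$ of $H$ with $T_bx_j=\zeta^jx_j$.*

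*(b) In the affine coordinates $u_j=x_j/x_0$ $(j\neq0)$ on $P$, we have $\{u_1,u_{-1}\}(0)\neq0$.*

*Proof.* (a) The $n$-fold iterate of the isomorphism $t_b^*\xi\cong\xi$ is a scalar, and we rescale to make it $1$. Then $\xi$ descends along $\pi:E\to E'=E/\langle b\rangle$. That is, $\xi=\pi^*\xi'$ with $\xi'$ of rank $k$ and degree $1$. The bundle $\xi'$ is stable, since a destabilizing subsheaf would pull back to one of $\xi$.

Write $\pi_*\mathcal O_E=\bigoplus_{j\in\mathbb Z/n}L^j$, where $L$ is the $\zeta$-eigensheaf of $b$. It is a line bundle of order exactly $n$, because $h^0(\mathcal O_E)=1$. By the projection formula, for any bundle $F$ on $E'$,
$$\text{the $\zeta^j$-eigenspace of $b$ in }H^i(E,\pi^*F)\text{ is }H^i(E',F\otimes L^j).\tag{2}$$
Each $\xi'\otimes L^j$ is stable of degree $1$, so it has a one-dimensional space of sections. This proves (a).

(b) The space $\operatorname{Ext}^1(\xi',\mathcal O)$ is one-dimensional. Take a nonsplit extension
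$$0\to\mathcal O\to W'\to\xi'\to0 .$$
The bundle $W'$ has rank $k+1$ and degree $1$, and it is stable. Indeed, a destabilizing subsheaf $F$ would have rank at most $k$ and degree at least $1$. Since $\deg(F\cap\mathcal O)\le0$, its image in $\xi'$ would have degree at least $1$. Proper subsheaves of $\xi'$ have degree at most $0$, so $F\to\xi'$ would be onto. Comparing ranks, it would be an isomorphism, and the extension would split.

Let $\phi$ be the class of the pulled-back extension $W=\pi^*W'$. By (2), $\phi$ is nonzero and $b$-invariant. So $x_j(\phi)=0$ for $j\ne0$, and $[\phi]$ is the point $u=0$.

Suppose $\Pi_\phi(x_1)=0$. By (1), $x_1=\rho A\iota$ for some $A\in\operatorname{End}(W)$. The maps $\rho$ and $\iota$ are equivariant, so the $\zeta$-eigencomponent of $A$ is nonzero. By (2), this component is a nonzero map
$$W'\to W'\otimes L .$$
By stability it is an isomorphism. Taking determinants gives $L^{k+1}\cong\mathcal O$, so $n\mid k+1$, contrary to our assumption.

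Hence $\{u_1,u_j\}(0)\neq0$ for some $j$. Invariance under $b$ gives $\{u_1,u_j\}(0)=\zeta^{1+j}\{u_1,u_j\}(0)$, so $j=-1$. ∎

Every nonzero $a\in E[n]\cong(\mathbb Z/n)^2$ has the form $mb$ with $b$ of order $n$: lift $a$ to $\mathbb Z^2$ and write the lift as a multiple of a primitive vector. Then $T_a$ is proportional to $T_b^m$. After rescaling $T_a$, in the basis of Lemma 1 we have
$$T_ax_j=\eta^jx_j,\qquad \eta=\zeta^m\ne1.\tag{3}$$
In particular $\operatorname{tr}T_a=0$ for all $a\neq0$.

Let $v_a$ be the image of $T_a$ in $\operatorname{End}(H)/\mathbb C\cdot\mathrm{id}$, which is the space of global vector fields on $P$.

**Lemma 2.** *Every nonzero $E[n]$-invariant space of vector fields on $P$ contains $v_a$ for some $a\neq0$.*

*Proof.* By (3), $\operatorname{tr}(T_aT_c^{-1})$ is $0$ for $a\ne c$, and it is $n$ for $a=c$. So the $n^2$ operators $T_a$ form a basis of $\operatorname{End}(H)$. They are eigenvectors for conjugation:
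$$T_cT_aT_c^{-1}=\chi_a(c)\,T_a$$
for characters $\chi_a$ of $E[n]$. If $\chi_a=\chi_{a'}$, then $T_aT_{a'}^{-1}$ commutes with the whole basis. It is therefore a nonzero scalar, so its trace is nonzero and $a=a'$. The characters are thus distinct, and an invariant subspace is spanned by the $v_a$ it contains. ∎

*Proof of Theorem A.* The Poisson vector fields form an $E[n]$-invariant space. If it is nonzero, it contains some $v=v_a$ with $a\neq0$. In the coordinates of (3),
$$v(u_j)=(\eta^j-1)u_j .$$
Since $v$ preserves the bracket,
$$v\{u_1,u_{-1}\}=\{vu_1,u_{-1}\}+\{u_1,vu_{-1}\}=\eta^{-1}(\eta-1)^2\,\{u_1,u_{-1}\}.$$
At $u=0$ the left side vanishes, because $v$ does. The right side does not, by Lemma 1(b). This is a contradiction. ∎

**Remarks.**

1. For $(n,k)=(3,1)$ the bracket is given by a Hesse cubic, $\{u_1,u_2\}=1+u_1^3+u_2^3+\lambda u_1u_2$ after rescaling. Lemma 1(b) generalizes the presence of the constant term.
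2. The proof works verbatim over any algebraically closed field whose characteristic does not divide $n$, with $\zeta$ a primitive $n$-th root of unity. The argument of [HP] is given in characteristic zero.

## 4. The bosonization theorem

This section is independent of §3. Stacks and fibre products are derived, over $\mathbb C$, and $\mathbb T$, $\mathbb L$ denote tangent and cotangent complexes. We use the following foundational results.

* **(F1)** The moduli stack of objects in a smooth proper dg category is locally geometric and locally of finite presentation, with tangent complex $R\operatorname{End}[1]$ [TV]. This covers perfect complexes, and chains of them, on a point or on $E$.
* **(F2)** The Chern character $\mathrm{ch}_2$ is a $2$-shifted symplectic form $\omega$ on $\mathrm{Perf}$, with pairing $\frac12\operatorname{tr}(xy)$ [PTVV, Thm. 2.12]. The Chern character factors through $K$-theory; see [HSS].
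* **(F3)** The functor $\mathrm{Map}(E,-)$ preserves symplectic and Lagrangian structures and lowers the shift by one [PTVV, Thm. 2.5], [Ca, Thm. 2.10]. Lagrangian correspondences compose, by taking the fibre product and concatenating the isotropic homotopies [Ca, Thm. 4.4].
* **(F4)** A Lagrangian morphism $\mathcal N\to\mathcal Y$ to a $1$-shifted symplectic stack gives $\mathcal N$ a $0$-shifted Poisson structure [MS, Thm. 4.22]. If $\Theta_{\mathcal N}:\mathbb T_{\mathcal N/\mathcal Y}\xrightarrow{\sim}\mathbb L_{\mathcal N}$ is the equivalence given by the Lagrangian structure, the bivector $\Pi_{\mathcal N}$ is $\Theta_{\mathcal N}^{-1}$ followed by $\mathbb T_{\mathcal N/\mathcal Y}\to\mathbb T_{\mathcal N}$.

Let $\mathcal M=\mathrm{Perf}(E)$. Let $\mathcal N=[V/\mathbb G_m^2]$ be the stack of all morphisms $\phi:\xi\to\mathcal O[1]$, with source and target fixed up to isomorphism. Its Feigin–Odesskii Poisson structure is defined by (F4), from the Lagrangian structure of [HP1, §3] on
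$$\mathcal N\to\mathcal M,\qquad \phi\mapsto W=\operatorname{fib}(\phi).$$

Let $\mathcal B_p$ be the stack of chains of perfect complexes
$$\xi\to\xi_1\to\dots\to\xi_p\to\xi_{p+1}=\mathcal O[1],$$
again with the two ends fixed up to isomorphism.

**Theorem B.** *The stack $\mathcal B_p$ has a $0$-shifted Poisson structure for which the composition map $\beta:\mathcal B_p\to\mathcal N$ is semi-classically Poisson. That is, $d\beta\circ\Pi_{\mathcal B_p}\circ(d\beta)^\vee=\beta^*\Pi_{\mathcal N}$ in the derived category.*

The bosonization stacks of [HP] are the open substacks of $\mathcal B_p$ where the arrows are nonzero and $\xi_1,\dots,\xi_p$ are semistable sheaves of prescribed ranks and degrees. Restricting Theorem B to them gives the statement of [HP, Thm. 1.3]. That statement asserts the existence of a suitable Poisson structure, and we do not compare ours with the one constructed there.

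Hua and Polishchuk build a chain one arrow at a time, and then check compatibility with $\beta$ using explicit chain maps and homotopies. We instead view a factorization of $\phi$ as a filtration of $W$. This makes $\beta$ a projection from a fibre product, and compatibility becomes formal. The viewpoint is an instance of the $2$-Segal property of Waldhausen's construction [DK].

Let $\mathrm{Filt}$ be the stack of perfect complexes with a finite increasing $\mathbb Z$-filtration. Let $\mathrm{Gr}$ be the stack of bounded graded perfect complexes, with the sum of the forms $\omega$.

**Lemma 3.** *The map $(\mathrm{tot},\mathrm{gr}):\mathrm{Filt}\to\mathrm{Perf}\times\mathrm{Gr}$, taking the underlying complex and the associated graded, is a Lagrangian correspondence.*

This is known. Its transgression to a Calabi–Yau variety is [HP, Thm. 1.2], stated there for graded mixed complexes; see also [KPS, §5]. We include a proof.

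*Proof.* Additivity in $K$-theory and (F2) give a homotopy between the pullbacks of the two forms, that is, an isotropic structure. We show that any such structure is nondegenerate, meaning that the induced map of perfect complexes
$$\Phi:\operatorname{cone}\big(\mathbb T_{\mathrm{Filt}}\to\mathbb T_{\mathrm{Perf}}\oplus\mathbb T_{\mathrm{Gr}}\big)\to\mathbb L_{\mathrm{Filt}}[2]$$
is an equivalence. This can be checked at geometric points.

First take a split filtration on $F=\bigoplus G_i$, where we may assume that the differential is zero. Let $\mathfrak g=\operatorname{End}(F)$, let $\mathfrak p\subset\mathfrak g$ be the block triangular part, and let $\mathfrak l=\bigoplus\operatorname{End}(G_i)$. Up to a shift and a scalar, the tangent map and the pairing give the sequence
$$0\to\mathfrak p\to\mathfrak g\oplus\mathfrak l\to\mathfrak p^\vee\to0,\qquad x\mapsto(x,\bar x),\quad (y,z)\mapsto\big(x\mapsto\operatorname{tr}(yx)-\operatorname{tr}(z\bar x)\big),$$
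where $\bar x$ is the block diagonal part of $x$. The first map is injective, the second is surjective, their composite is zero, and $\dim\mathfrak g+\dim\mathfrak l=2\dim\mathfrak p$. So the sequence is exact. On cohomology, $\Phi$ is the resulting isomorphism $(\mathfrak g\oplus\mathfrak l)/\mathfrak p\to\mathfrak p^\vee$, whichever homotopy was chosen.

Represent an arbitrary geometric point by a finite-dimensional complex filtered by subcomplexes. Split the filtration as graded vector spaces, and write the differential as $\sum_{j\ge0}d_j$, where $d_j$ lowers the filtration index by $j$. The differentials $\sum t^jd_j$ form a family over $\mathbb A^1$. It is split at $t=0$ and isomorphic to the given point for $t\ne0$. The locus where $\Phi$ is an equivalence is open and contains $0$, so it contains some $t\neq0$. ∎

The next lemma is a form of [HP, Prop. 3.8], which we prove by naturality alone.

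**Lemma 4.** *Let $\mathcal Y,\mathcal Z$ be $1$-shifted symplectic, let $\mathcal N\to\mathcal Y$ be any Lagrangian morphism, and let $\mathcal S\to\mathcal Y\times\mathcal Z$ be a Lagrangian correspondence. Give $\mathcal B=\mathcal N\times_{\mathcal Y}\mathcal S$ the Poisson structure of the composed Lagrangian $\mathcal B\to\mathcal Z$. Then the projection $\beta:\mathcal B\to\mathcal N$ is semi-classically Poisson.*

*Proof.* For a morphism $A\to A'$, put
$$\Omega(A',A)=\operatorname{fib}\big(R\Gamma(A',\Lambda^2\mathbb L_{A'})\to R\Gamma(A,\Lambda^2\mathbb L_A)\big).$$
Contraction with $\mathbb T_{A/A'}$ is canonically null on forms pulled back from $A'$. So a class $c\in H^1\Omega(A',A)$ defines a map $\Theta(c):\mathbb T_{A/A'}\to\mathbb L_A$, naturally with respect to commutative squares of stacks. When $c$ consists of a symplectic form and a Lagrangian homotopy, this is the map $\Theta$ of (F4).

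Consider the classes
$$(\omega_{\mathcal Y},h_{\mathcal N})\in H^1\Omega(\mathcal Y,\mathcal N),\qquad(\omega_{\mathcal Z},h_{\mathcal B})\in H^1\Omega(\mathcal Z,\mathcal B).$$
Omitting pullbacks, (F3) says that $h_{\mathcal B}=h_{\mathcal N}+h_{\mathcal S}$, where $h_{\mathcal S}$ is a homotopy on $\mathcal S$ with boundary $\omega_{\mathcal Z}-\omega_{\mathcal Y}$. So the two classes have the same image in $H^1\Omega(\mathcal S,\mathcal B)$: their difference is the boundary of $(h_{\mathcal S},0)$.

Let $e:\mathbb T_{\mathcal B/\mathcal S}\to\beta^*\mathbb T_{\mathcal N/\mathcal Y}$ and $f:\mathbb T_{\mathcal B/\mathcal S}\to\mathbb T_{\mathcal B/\mathcal Z}$ be the canonical maps. The map $e$ is an equivalence by base change. Naturality gives $\Theta_{\mathcal B}f=(d\beta)^\vee\Theta_{\mathcal N}\,e$, so
$$\Theta_{\mathcal B}^{-1}(d\beta)^\vee=fe^{-1}\Theta_{\mathcal N}^{-1}.$$
Compose both sides with $\mathbb T_{\mathcal B/\mathcal Z}\to\mathbb T_{\mathcal B}\to\beta^*\mathbb T_{\mathcal N}$. The left side becomes $d\beta\circ\Pi_{\mathcal B}\circ(d\beta)^\vee$. On the right, $fe^{-1}$ becomes the canonical map $\beta^*\mathbb T_{\mathcal N/\mathcal Y}\to\beta^*\mathbb T_{\mathcal N}$, so we get $\beta^*\Pi_{\mathcal N}$. ∎

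*Proof of Theorem B.* Let $\mathcal S$ be the stack of chains $W_1\to\dots\to W_{p+1}$ of perfect complexes on $E$. These are the filtered complexes whose graded pieces have indices $1,\dots,p+1$. By Lemma 3 and (F3), the map $(\mathrm{tot},\mathrm{gr}):\mathcal S\to\mathcal M\times\mathcal M^{p+1}$ is a Lagrangian correspondence.

In a stable $\infty$-category, taking fibres is an equivalence from objects under $\xi$ to objects over $\xi$, with inverse given by cones. So the formulas
$$W_i=\operatorname{fib}(\xi\to\xi_i),\qquad \xi_i=\operatorname{cone}(W_i\to W\to\xi)$$
identify factorizations of $\phi$ with chains ending in $W_{p+1}=W=\operatorname{fib}(\phi)$. They commute with base change. Hence
$$\mathcal B_p\simeq\mathcal N\times_{\mathcal M}\mathcal S,$$
and $\beta$ is the first projection. Lemma 4 finishes the proof. ∎
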